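\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\real}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\rl}{\underline r}
\newcommand{\ru}{\bar r}
\newcommand{\Pcen}{\mc P_{\mathrm{cen}}}
\newcommand{\Ploc}{\mc P_{\mathrm{loc}}}
\newcommand{\Pfl}{\mc P_{\mathrm{fl}}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rad}{rad}

\title{Decentralized Weight Control of Power Networks:\\ A Tight Three-Quarters Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a memoryless decentralized policy for DC power networks with adjustable link susceptances, or \emph{weights}: each link lowers its weight while it is overloaded and raises it while it is underloaded. For every topology and every range of weights, we show that the flows converge exponentially, that a worst disturbance is a transfer between the two ends of one link, and that the margin of robustness is computable in polynomial time. Our main result compares this policy with optimal centralized control. If the latter can serve every supply-demand vector with total supply at most $T$, then the former serves every such vector with total supply at most $\frac14(3+\kappa^{-1/2})T>\frac34T$, where $\kappa$ is the largest ratio between the upper and lower weight limits of a link. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time controller, even a centralized one, guarantees a constant larger than $3/4$ on all networks. Around a loaded operating point, the guarantee persists in terms of residual capacities, whereas the centralized margin itself is NP-hard to approximate even within an exponential factor. We also characterize the weight ranges for which all demands allowed by the cut capacities can be served, and find that they are the same for the local policy and for centralized control. The constant $3/4$ extends to concave nonlinear flow laws.
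\end{abstract}

\section{Introduction}
A transmission network can have overloaded lines long before any of its cuts is saturated, because flows divide according to Ohm's law. Devices that adjust line reactances can recover some of the unused capacity. Choosing their settings is a non-convex problem, and solving it after a disturbance requires a model, system-wide measurements and time. A simpler alternative, which goes back at least to distributed series reactors \cite{DJ}, is to let each device react to the flow on its own line. This paper determines how much robustness is lost by doing so.

We adopt the framework of Ba and Savla \cite{BS}. Link weights vary in prescribed intervals, and a policy is judged by its \emph{margin of robustness}, the $\ell_1$ radius of the set of balanced disturbances after which it restores feasible flows. Two objectives are posed in \cite{BS}: to approximate the best achievable margin tractably, and to find policies, especially decentralized ones, that come close to it. The optimal margin is obtained there explicitly for special topologies and for vanishing lower weight limits. Decentralized guarantees are proven for networks of parallel links, and other topologies are left as an open problem; see also the survey \cite{SSD}. Local routing in transport networks is much better understood \cite{CSADF}, but its analysis uses monotonicity properties that DC flows lack.

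For general topologies, the literature offers linear programming heuristics \cite{FBC,SH} and convex relaxations \cite{PPG}. The flows that can be realized with unrestricted reactances are described in \cite{BS,HCVS}, and the range needed in practice is explored numerically in \cite{HCVS}. The related problem of maximizing the served load is strongly NP-complete \cite{LGV}. We are not aware of an earlier constant-factor guarantee for the margin of robustness on general networks, by a decentralized policy or by an efficient centralized algorithm.

We analyze the policy that lowers the weight of an overloaded link and raises the weight of an underloaded one. It uses no model, memory or communication. Let $R(p_0)$ be its margin around the nominal supply-demand vector $p_0$, and let $\nu^*(p_0)$ be the optimal centralized margin. In particular, $\nu^*(0)/2$ is the largest total supply that the network can deliver however supply and demand are located. Our contributions are as follows.

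First, we give an exact formula for $R(p_0)$, computable in polynomial time (Theorem~\ref{thm:margin}). Second, we prove that $R(0)\ge\frac34\nu^*(0)$ on every network, with a better constant for narrow ranges and with extensions to $p_0\neq0$ (Theorem~\ref{thm:main}). Third, we prove that improving on $3/4$ is NP-hard, both for estimating $\nu^*(0)$ and for choosing the weights, and that for general $p_0$ every constant factor is NP-hard (Theorem~\ref{thm:hard}). Thus the local policy has the best worst-case ratio available to any efficient method. Fourth, we find exactly the ranges under which the cut conditions suffice for feasibility, and we show that the first controller of \cite{BS} is maximally robust on every network when the lower weight limits are zero (Theorem~\ref{thm:cycle} and Proposition~\ref{prop:u1}). Finally, we extend the constant $3/4$ to nonlinear flow laws (Theorem~\ref{thm:nonlinear}).

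Several of our tools come from other subjects. Raising the resistance of congested links while tracking the electrical energy is the basis of the algorithms in \cite{CKMST,EV}, where resistances have no upper limit. The equilibria of our policy form a monotone resistive network in the sense of \cite{Duffin,Minty}. The constant $3/4$ is a counterpart of the price of anarchy $4/3$ in selfish routing \cite{RT}, and our proof adapts the variational inequality argument of \cite{CSS}. The tight example is an electrical Braess network \cite{CH}, and the pairing of an equilibrium bound with matching hardness follows the pattern of \cite{Rough}. These results do not apply directly here, since links are undirected and the margin involves all disturbances at once. What connects the two settings is that a worst disturbance acts across the very link that it overloads.

Section~\ref{sec:form} sets up the problem. Section~\ref{sec:margin} computes the margin of the local policy, Section~\ref{sec:main} compares it with the centralized margin, and Section~\ref{sec:hard} proves the hardness results. Sections~\ref{sec:cut} and~\ref{sec:nonlinear} treat the min-cut bound and nonlinear laws, and Section~\ref{sec:concl} concludes. Two routine arguments are deferred to the Appendix.

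We use the following notation. Inequalities, absolute values and reciprocals of vectors are taken entrywise, and $e_z$ is the unit vector of node $z$. We write $p(U)=\sum_{z\in U}p_z$ and $\|x\|_r^2=\sum_ir_ix_i^2$. The median of three numbers is denoted by $\med$. A vector on the nodes is \emph{balanced} if its entries sum to zero, in which case $|p(U)|\le\|p\|_1/2$ for all $U$. In statements about complexity, all data are rational and encoded in binary.

\section{Problem Formulation}\label{sec:form}

\subsection{DC Power Flow Model}
Let $\mc G=(\mc V,\mc E)$ be a connected multigraph with $m\ge1$ arbitrarily oriented links and no self-loops. Let $A$ be its node-link incidence matrix, with columns $a_i$. For weights $w>0$ and a balanced supply-demand vector $p$, the flow $f=f(w,p)$ and the angle differences $v$ are uniquely determined by
\begin{equation}\label{eq:dc}
Af=p,\qquad v=A^T\phi,\qquad f_i=w_iv_i\quad(i\in\mc E).
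\end{equation}
We call $r=1/w$ the vector of reactances and $E(r)=\|f\|_r^2$ the energy. We will often use the identity
\begin{equation}\label{eq:tellegen}
v^Tg=\phi^TAg\qquad\text{for all }g\in\real^{\mc E}\text{ and }v=A^T\phi .
\end{equation}
The next lemma collects standard facts. Part (a) is the Prager--Synge identity \cite{PS}.

\begin{lemma}\label{lem:basic}
Let $(f,v,\phi)$ satisfy \eqref{eq:dc}.
\begin{enumerate}[label=(\alph*)]
\item If $Ag=p$ and $\hat v=A^T\hat\phi$, then $\sum_ir_i(g_i-w_i\hat v_i)^2=\|g-f\|_r^2+\|v-\hat v\|_w^2$. In particular, $\|g-f\|_r^2=\|g\|_r^2-E(r)$.
\item $E$ is smooth and concave, and $\partial E/\partial r_i=f_i^2$.
\item $f$ is a sum of path flows of total value $\|p\|_1/2$, from supply nodes to demand nodes, along which $\phi$ strictly decreases. In particular, $|f_i|\le\|p\|_1/2$.
\end{enumerate}
\end{lemma}

\subsection{Weight Control and the Margin of Robustness}
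Link $i$ has a capacity $c_i>0$, and a flow is \emph{feasible} if $|f|\le c$. The weights are confined to $[w^l,w^u]$. The following assumption is in force except in Section~\ref{sec:u1}.

\begin{assumption}
$0<w^l\le w^u$.
\end{assumption}

Links without a control device, for which $w_i^l=w_i^u$, are allowed. We put
\[
\rl=1/w^u,\qquad \ru=1/w^l,\qquad \theta_i=c_i/w_i^l,\qquad \kappa=\max_i w_i^u/w_i^l .
\]
Thus $\theta_i$ is the largest angle difference that link $i$ can sustain without overload. Centralized control can serve exactly the vectors in
\[
\Pcen=\{p\text{ balanced}:\ |f(w,p)|\le c\text{ for some }w\in[w^l,w^u]\}.
\]

At time zero, a balanced disturbance $\Delta$ changes $p_0$ to $p=p_0+\Delta$, and a policy $u$ then moves the weights. We say that $u$ \emph{serves} $p$ if $\limsup_{t\to\infty}|f_i(t)|\le c_i$ for all $i$, along each of its trajectories. For a set $\mc P$ containing $p_0$, let
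\[
\rad(\mc P,p_0)=\sup\{\beta\ge0:\ p_0+\Delta\in\mc P\text{ for all balanced }\Delta\text{ with }\|\Delta\|_1\le\beta\},
\]
and let $\rad(\mc P,p_0)=0$ if $p_0\notin\mc P$. The margin $R(u,p_0)$ is this radius for the set of vectors served by $u$. The centralized margin is $\nu^*(p_0)=\rad(\Pcen,p_0)$.\footnote{In \cite{BS}, $\nu^*$ is written as the minimum, over directions, of the longest step from $p_0$ that ends in $\Pcen$. The two expressions agree at $p_0=0$, because $\Pcen$ is star-shaped about the origin. Theorem~\ref{thm:hard} holds for both, with the same proof.} Compactness of $[w^l,w^u]$ gives $R(u,p_0)\le\nu^*(p_0)$ for every $u$.

\subsection{A Memoryless Controller}
The two controllers of \cite{BS} are called $u^1$ and $u^2$. We study the policy $u^3$ given by
\begin{equation}\label{eq:u3}
\dot w_i=\begin{cases}-\lambda_i&\text{if }|f_i|>c_i\text{ and }w_i>w_i^l,\\ +\lambda_i&\text{if }|f_i|<c_i\text{ and }w_i<w_i^u,\\ 0&\text{otherwise,}\end{cases}
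\end{equation}
with arbitrary rates $\lambda_i>0$. It differs from $u^2$ in that an underloaded link raises its weight whether or not its flow is increasing. Since \eqref{eq:u3} is discontinuous, we use a permissive notion of solution.

\begin{definition}
A \emph{trajectory} of $u^3$ is a Lipschitz map $w:[0,\infty)\to[w^l,w^u]$ such that, for almost every $t$, we have $\dot w_i\le-\lambda_i$ in the first case of \eqref{eq:u3} and $\dot w_i\ge\lambda_i$ in the second. Link $i$ is \emph{active} if one of these two cases applies. An \emph{equilibrium} is a solution of \eqref{eq:dc} with $w\in[w^l,w^u]$ and no active link.
\end{definition}

The Krasovskii solutions of \eqref{eq:u3}, which exist from every initial condition and include sliding motions, are trajectories.

\section{The Margin of Robustness of the Memoryless Controller}\label{sec:margin}

\subsection{Convergence}
\begin{proposition}\label{prop:conv}
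For every balanced $p$, equilibria exist and all have the same flow $f^\infty(p)$. Along every trajectory of $u^3$, the flow converges exponentially to $f^\infty(p)$.
\end{proposition}
\begin{proof}
Let $J(r)=E(r)-\sum_ic_i^2r_i=\sum_ir_i(f_i^2-c_i^2)$. By Lemma~\ref{lem:basic}(b), $J$ is concave and $\partial J/\partial r_i=f_i^2-c_i^2$. Hence the equilibria are exactly the maximizers of $J$ on $[\rl,\ru]$. Fix a maximizer $r^*$ with flow $f^*$, and let $\Gamma(r)=J(r^*)-J(r)$. Lemma~\ref{lem:basic}(a) and first-order optimality of $r^*$ give
\begin{equation}\label{eq:gap}
\|f^*-f\|_r^2=\sum_ir_i\big((f_i^*)^2-c_i^2\big)-J(r)\le\sum_ir_i^*\big((f_i^*)^2-c_i^2\big)-J(r)=\Gamma(r).
\end{equation}
In particular, every maximizer has flow $f^*$.

By concavity, $\Gamma(r)\le\sum_i(f_i^2-c_i^2)(r_i^*-r_i)$. Inactive links contribute nonpositive terms, so $\Gamma\le\sum_{i\text{ active}}\ru_i|f_i^2-c_i^2|$. An inactive link either has $|f_i|=c_i$ or is at an end of its range, and $\dot w_i=0$ at almost every time of the latter kind. Since $\dot r_i=-r_i^2\dot w_i$, almost everywhere
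\[
\dot\Gamma\le-\sum_{i\text{ active}}\lambda_i\rl_i^2\,|f_i^2-c_i^2|\le-\Big(\min_i\lambda_i\rl_i^2/\ru_i\Big)\Gamma .
\]
The claim now follows from \eqref{eq:gap}.
\end{proof}

Consequently, whatever the initial weights and the rates, $u^3$ serves exactly the set
\[
\Ploc=\{p\text{ balanced}:\ |f^\infty(p)|\le c\}\subseteq\Pcen .
\]

\subsection{An Exact Formula}
Define the continuous, odd and nondecreasing functions
\begin{equation}\label{eq:psi}
\psi_i(y)=\sign(y)\,\med\big(w_i^l|y|,\ c_i,\ w_i^u|y|\big).
\end{equation}
Checking the cases $|f_i|<c_i$, $|f_i|=c_i$ and $|f_i|>c_i$ shows that $f_i=\psi_i(v_i)$ at an equilibrium. Conversely, any $\phi$ with $A\psi(A^T\phi)=p$ gives an equilibrium, with $w_i=\psi_i(v_i)/v_i$, or $w_i=w_i^u$ if $v_i=0$. At an equilibrium, link $i$ is overloaded if and only if $|v_i|>\theta_i$.

Let $\Psi_j(y)=\int_0^y\psi_j$. For $i\in\mc E$ and $\sigma\in\{-1,+1\}$, put $b=\sigma a_i$ and consider
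\begin{equation}\label{eq:prog}
\underset{\phi}{\text{minimize}}\quad\sum_j\Psi_j(a_j^T\phi)-p_0^T\phi\qquad\text{subject to}\quad b^T\phi=\theta_i .
\end{equation}
The objective is convex, differentiable and coercive modulo constant vectors, so a minimizer exists. The minimizers are the $\phi$ that satisfy, for some multiplier $\alpha$,
\begin{equation}\label{eq:kkt}
A\psi(A^T\phi)=p_0+\alpha b,\qquad b^T\phi=\theta_i .
\end{equation}

\begin{lemma}\label{lem:compare}
Let $(\phi,\alpha)$ satisfy \eqref{eq:kkt}.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta$ is balanced and $\sigma f_i^\infty(p_0+\Delta)>c_i$, then $\|\Delta\|_1>2\alpha$.
\item If $\alpha'>\alpha$, then $\sigma f_i^\infty(p_0+\alpha'b)>c_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=A^T\phi$ and $f=\psi(v)$, so that $\sigma f_i=c_i$.

(a) Let $(\phi',f')$ be an equilibrium for $p_0+\Delta$. Write $b=e_x-e_y$ and $d=\phi'-\phi$. Since $b^T\phi'>\theta_i$, we have $d_x>d_y$. Thus $U=\{z:d_z\ge d_x\}$ contains $x$ but not $y$. On every link between $U$ and its complement, the outward angle difference is larger under $\phi'$ than under $\phi$. The outward flow is therefore at least as large, and it is strictly larger on link $i$. Summing over these links gives $\Delta(U)>\alpha\,b(U)=\alpha$. Hence $\|\Delta\|_1\ge2\Delta(U)>2\alpha$.

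(b) Let $(\phi',v',f')$ be an equilibrium for $p_0+\alpha'b$. Then $f'\ne f$, so \eqref{eq:tellegen} and monotonicity give
\[
(\alpha'-\alpha)\,b^T(\phi'-\phi)=\sum_j(f_j'-f_j)(v_j'-v_j)>0 .
\]
Thus $b^T\phi'>\theta_i$.
\end{proof}

By part (b), the multiplier in \eqref{eq:kkt} is unique. We denote it by $\alpha_{i,\sigma}$.

\begin{theorem}\label{thm:margin}
For every network and every $p_0\in\Ploc$,
\begin{equation}\label{eq:margin}
R(u^3,p_0)=2\min_{i\in\mc E,\ \sigma=\pm1}\alpha_{i,\sigma},
\end{equation}
and disturbances of exactly this norm are still served. The margin, as well as equilibrium weights for any given $p$, can be computed in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:compare}(a), no link is overloaded at equilibrium if $\|\Delta\|_1\le2\min\alpha_{i,\sigma}$. By Lemma~\ref{lem:compare}(b), $p_0+\alpha'\sigma a_i\notin\Ploc$ for every $\alpha'>\alpha_{i,\sigma}$. Since $p_0\in\Ploc$ and $\|a_i\|_1=2$, this shows that $\alpha_{i,\sigma}\ge0$ and $R(u^3,p_0)\le2\alpha_{i,\sigma}$. The equilibrium angles for $p$ are the unconstrained minimizers of the objective in \eqref{eq:prog}, with $p$ in place of $p_0$. Both problems are convex quadratic programs (see the Appendix), which can be solved exactly in polynomial time \cite{KTK}.
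\end{proof}

\begin{remark}
On a network of parallel links, $\Ploc=\Pcen$. Indeed, if a transfer $\alpha\ge0$ is feasible with angle difference $y$, then $y\le\min_i\theta_i$ and $\alpha\le\sum_i\min(c_i,w_i^uy)=\sum_i\psi_i(y)$. Some angle difference in $[0,y]$ therefore gives a feasible equilibrium. Maximal robustness from arbitrary initial weights was proven in \cite{BS}, for $u^2$, in the case of two links.
\end{remark}

\section{Comparison with Centralized Control}\label{sec:main}
A centralized controller can change the weight of a link that is not overloaded in order to help other links, while $u^3$ keeps such a link at its upper limit. The next theorem bounds the value of this cooperation.

\begin{theorem}\label{thm:main}
Consider a network with arbitrary topology, capacities and weight ranges, and let $\gamma=\frac14(3+\kappa^{-1/2})$. Then
\begin{equation}\label{eq:main}
\gamma\,\nu^*(0)\le R(u^3,0)\le\nu^*(0).
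\end{equation}
More generally, suppose that $f^0=f(w^u,p_0)$ satisfies $|f^0|<c$. Then:
\begin{enumerate}[label=(\alph*)]
\item $R(u^3,p_0)\ge\gamma\,\nu^*_{\mathrm{res}}$, where $\nu^*_{\mathrm{res}}$ is the value of $\nu^*(0)$ for the residual capacities $c-|f^0|$;
\item $R(u^3,p_0)\ge\frac34\nu^*(p_0)-Q/(8\eta_0)$, where $Q=\sum_j(\ru_j-\rl_j)(f_j^0)^2$ and $\eta_0=\min_j(\theta_j-\rl_j|f_j^0|)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lower bound in \eqref{eq:main} is the case $p_0=0$ of (a). The weights $w^u$ form a feasible equilibrium for $p_0$, so Theorem~\ref{thm:margin} applies. Fix $i$ and $\sigma$, and let $b=\sigma a_i$ and $\alpha=\alpha_{i,\sigma}$. Let $r$, $f$ and $v$ belong to an equilibrium satisfying \eqref{eq:kkt}. Put
\[
v_j^0=\rl_jf_j^0,\qquad x=f-f^0,\qquad \eta=\sigma(v_i-v_i^0)=\theta_i-\sigma v_i^0 .
\]
Then $Ax=\alpha b$ and $\eta\ge\eta_0>0$.

We first claim that every $g$ with $Ag=\beta b$ and $|f^0+g|\le c$ satisfies
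\begin{equation}\label{eq:vi}
(\beta-\alpha)\eta=\sum_j(v_j-v_j^0)(g_j-x_j)\le\sum_j\rl_jx_j(g_j-x_j).
\end{equation}
The equality is \eqref{eq:tellegen}. For the inequality, note that $v_j-v_j^0=\rl_jx_j+(r_j-\rl_j)f_j$. If $r_j>\rl_j$, then $|f_j|\ge c_j$, because link $j$ is inactive. In that case $f_j(g_j-x_j)=f_j(f_j^0+g_j-f_j)\le0$. This proves \eqref{eq:vi}.

\underline{Proof of (a)}: Let $0<2\beta<\nu^*_{\mathrm{res}}$. Since $\|\beta b\|_1=2\beta$, there are reactances $r'\in[\rl,\ru]$ under which the DC flow $g$ for $\beta b$ satisfies $|g|\le c-|f^0|$. Its angle difference across link $i$ obeys
\[
\eta':=\sigma r_i'g_i\le\ru_i(c_i-|f_i^0|)\le\eta .
\]
Take $D\in(0,1)$ with $D\le\kappa^{-1/2}$, and let $C=(1+D)^2/4\ge D$. For $\rho\in[1,\kappa]$,
\[
\sqrt\rho\,(1+D)-(1+\rho D)=(\sqrt\rho-1)(1-D\sqrt\rho)\ge0 .
\]
Hence $(1+\rho D)^2\le4\rho C$, and the quadratic form $\rho CY^2-(1+\rho D)XY+X^2$ is nonnegative. Taking $\rho=r_j'/\rl_j$, $X=x_j$ and $Y=g_j$ yields
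\[
\rl_jx_j(g_j-x_j)\le r_j'g_j\,(Cg_j-Dx_j).
\]
The numbers $r_j'g_j$ are angle differences. Summing over $j$, and using \eqref{eq:tellegen} and \eqref{eq:vi}, we get
\[
(\beta-\alpha)\eta\le(C\beta-D\alpha)\eta' .
\]
If $\alpha<\beta$, then $C\beta-D\alpha\ge0$, so $\eta'\le\eta$ implies $\beta-\alpha\le C\beta-D\alpha$. That is,
\[
\alpha\ge\frac{1-C}{1-D}\,\beta=\frac{3+D}{4}\,\beta .
\]
This is also true if $\alpha\ge\beta$. Letting $D\to\kappa^{-1/2}$ and $2\beta\to\nu^*_{\mathrm{res}}$, and applying \eqref{eq:margin}, proves (a).

\underline{Proof of (b)}: Let $0<2\beta<\nu^*(p_0)$. Let $f'$ be a feasible DC flow for $p_0+\beta b$, with reactances $r'\in[\rl,\ru]$, and put $g=f'-f^0$. Then
\[
\sum_j\rl_jg_j^2=\sum_j(r_j'f_j'-v_j^0)g_j+\sum_j(r_j'-\rl_j)f_j'(f_j^0-f_j') .
\]
By \eqref{eq:tellegen}, the first sum on the right equals $\beta\sigma(r_i'f_i'-v_i^0)\le\beta\eta$. The inequality $X(Y-X)\le Y^2/4$ bounds the second sum by $Q/4$. Applied to \eqref{eq:vi}, the same inequality gives
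\[
(\beta-\alpha)\eta\le\tfrac14\sum_j\rl_jg_j^2\le\tfrac14\beta\eta+\tfrac1{16}Q .
\]
Hence $2\alpha\ge\frac34(2\beta)-Q/(8\eta_0)$, and (b) follows from \eqref{eq:margin}.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $\kappa=2$, the widest range used for the IEEE 39 bus system in \cite{BS}, we have $\gamma>0.926$.
\item If $|f^0|\le\tau c$ with $\tau<1$, then part (a) gives $R(u^3,p_0)\ge\gamma(1-\tau)\nu^*(0)$. The factor does not depend on the size of the network.
\item Theorems~\ref{thm:margin} and~\ref{thm:main} together give a polynomial-time $3/4$-approximation of the non-convex min-max problem that defines $\nu^*(0)$.
\end{enumerate}
\end{remark}

\section{Limits of Efficient Centralized Control}\label{sec:hard}
We now show that neither the constant $3/4$ nor the special role of $p_0=0$ in \eqref{eq:main} is a shortcoming of $u^3$.

\begin{theorem}\label{thm:hard}
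Fix $\epsilon\in(0,1/4]$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm performs any one of the following tasks on all networks.
\begin{enumerate}[label=(\alph*)]
\item Return a number in $[(\frac34+\epsilon)\nu^*(0),\ \nu^*(0)]$.
\item Given $p$, return admissible weights with a feasible flow whenever $\|p\|_1\le(\frac34+\epsilon)\nu^*(0)$.
\item Given $p_0$ and weights $w_0$ that are feasible for it, return a number in $[2^{-m}\nu^*(p_0),\ \nu^*(p_0)]$.
\item Given such $p_0$ and $w_0$, and given $p$, return admissible weights with a feasible flow whenever $\|p-p_0\|_1\le2^{-m}\nu^*(p_0)$.
\end{enumerate}
\end{theorem}

For $\epsilon=0$, tasks (a) and (b) are solvable in polynomial time by Theorems~\ref{thm:margin} and~\ref{thm:main}.

\subsection{The Construction}
A family of sets $S_1,\dots,S_k$, each with two or three elements, is \emph{splittable} if the elements can be colored red and blue so that every set contains both colors. Deciding this is NP-complete \cite[Problem SP4]{GJ}.

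Given a family and $\delta\in(0,1/4]$, we build a network with two \emph{terminals} $s,t$ and the following \emph{inner nodes}: $h_0,\dots,h_k$, $l_0,\dots,l_k$, and two nodes $h_{j,x},l_{j,x}$ for each $j$ and each $x\in S_j$. The last two are called \emph{copies} of $x$. The links are listed below. Their number $m$ does not depend on $\delta$, and $\zeta=\delta^3/(9m^3)$.

\begin{center}
\begin{tabular}{llcc}
\toprule
Type&Links&Weight range&Capacity\\
\midrule
valve&$(s,h_0)$ and $(l_k,t)$&$[1,1/\delta]$&$1$\\
line&$(s,l_0)$ and $(h_k,t)$&$\{1\}$&$2$\\
sensor&$(s,t)$&$\{\zeta\}$&$\zeta$\\
switch&$(h_0,l_k)$&$[\zeta,1/\zeta]$&$2$\\
switch&from $h_{j,x}$ to each of $h_{j-1},h_j,l_k$&$[\zeta,1/\zeta]$&$2$\\
switch&from $l_{j,x}$ to each of $l_{j-1},l_j,h_0$&$[\zeta,1/\zeta]$&$2$\\
tie&between any two copies of the same element&$\{1\}$&$\delta/m$\\
\bottomrule
\end{tabular}
\end{center}

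The sensor limits the angle between the terminals to $1$, and the ties keep all copies of an element at nearly the same angle. A large transfer from $s$ to $t$ needs a path at a high angle through the $h$-nodes and a path at a low angle through the $l$-nodes. These two paths encode the two colors.

\begin{lemma}\label{lem:no}
If $\alpha(e_s-e_t)\in\Pcen$ for some $\alpha>\frac32+2\delta$, then the family is splittable.
\end{lemma}
\begin{proof}
Take a feasible state with $\phi_t=0$. The sensor forces $\phi_s\le1$ and carries at most $\zeta\le\delta$. Each valve carries at most $1$, so each line carries more than $\frac12+\delta$. Call a node \emph{high} if its angle exceeds $\frac12+\delta$, and \emph{low} if its angle is below $\frac12-\delta$. Since lines have unit weight, $h_k$ is high and $l_0$ is low.

Decompose the flow as in Lemma~\ref{lem:basic}(c). The paths that use a tie carry at most $\delta$ in total. Hence there is a path $P_1$ through $(h_k,t)$ and a path $P_2$ through $(s,l_0)$, neither of which uses a tie. All inner nodes of $P_1$ are high, and all inner nodes of $P_2$ are low. So the first inner node of $P_1$ is $h_0$, and the last inner node of $P_2$ is $l_k$. It follows that $P_1$ avoids $l_k$ and $P_2$ avoids $h_0$.

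Once $l_k$ is deleted, switches attach the $l$-nodes to the $h$-nodes only at $h_0$. The simple path $P_1$ therefore runs from $h_0$ to $h_k$ within the $h$-nodes, and visits some $h_{j,x}$ for every $j$. In the same way, $P_2$ visits some $l_{j,x}$ for every $j$. Thus each $S_j$ contains an element with a high copy and an element with a low copy. The ties keep the angles of the copies of an element within $\delta$ of each other, so no element has both. Color an element red if it has a high copy, and blue otherwise.
\end{proof}

For the converse we must serve a whole ball of supply-demand vectors, including those supported on inner nodes.

\begin{lemma}\label{lem:yes}
If the family is splittable, then $\nu^*(0)\ge4-6\delta$. Moreover, for every family, feasible weights for $p_0=\frac{3}{2(1+\delta)}(e_s-e_t)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $p$ be balanced with $\|p\|_1\le4-2\delta$. We find admissible weights with $|f(w,p)|\le(1+\delta)c$. Then $p/(1+\delta)\in\Pcen$, which suffices because $(4-2\delta)/(1+\delta)\ge4-6\delta$.

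\underline{Step 1: an idealized state.} We construct $g$ with $Ag=p$, and $\hat v=A^T\hat\phi$, such that:
\begin{enumerate}[label=(\roman*)]
\item on valves and lines, $g_i=w_i\hat v_i$ for some admissible $w_i$, and $|g_i|\le1$ on valves;
\item on ties, $g_i=\hat v_i=0$, and on the sensor, $g_i=0$ and $|\hat v_i|\le1$;
\item on switches, $g_i\hat v_i\ge0$, $|g_i|\le3$ and $|\hat v_i|\le1$;
\item $h_0$ is joined to $h_k$ by a path of switches on which $\hat v_i=0$.
\end{enumerate}
The map $\chi(y)=y+\med(-1,y/\delta,1)$ is an odd increasing bijection of $\real$. Put $y_s=\chi^{-1}(p_s)$ and $y_t=\chi^{-1}(p_t)$. Since $\chi(1-\delta)=2-\delta$, we have $|y_s|,|y_t|\le1-\delta$.

\emph{Case 1: $|y_s-y_t|\le1$.} Let $\hat\phi$ vanish on the inner nodes. For $z\in\{s,t\}$, let $\hat\phi_z=y_z$, and let $z$ send $y_z$ through its line and $\med(-1,y_z/\delta,1)$ through its valve. The resulting net supplies at the inner nodes are balanced, and their positive parts total at most $2$. Route them along a spanning tree of switches. Then (i)--(iv) hold. No coloring has been used.

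\emph{Case 2: $|y_s-y_t|>1$.} Replacing $p$ by $-p$ if necessary, we have $y_s>\delta$ and $y_t<-\delta$. Thus $p_s=y_s+1$ and $p_t=y_t-1$. Fix a splitting. Let $\mc H$ consist of $h_0,\dots,h_k$ and all copies of red elements, and let $\mc L$ consist of the other inner nodes. Each of $\mc H$ and $\mc L$ induces a connected graph of switches, because every $S_j$ contains both colors. Set
\[
\hat\phi_s=1,\qquad\hat\phi_t=0,\qquad\hat\phi=-y_t\text{ on }\mc H,\qquad\hat\phi=1-y_s\text{ on }\mc L .
\]
Let the lines $(s,l_0)$ and $(h_k,t)$ carry $y_s$ and $-y_t$, and let both valves carry $1$. The angle differences across the valves are $1+y_t$ and $1-y_s$. Both lie in $[\delta,1]$, so (i) holds. The angle on $\mc H$ exceeds the angle on $\mc L$ by $y_s-y_t-1\in(0,1)$. Let the switch $(h_0,l_k)$ carry the surplus of $\mc H$, namely
\[
1+p(\mc H)+y_t=2+p(\mc H\cup\{t\}).
\]
The right side is nonnegative and the left side is at most $3$. Let all other switches between $\mc H$ and $\mc L$ carry nothing. The remaining net supplies are balanced on each of $\mc H$ and $\mc L$. Their positive parts on $\mc H$ total at most $3$, and so do their negative parts on $\mc L$. Routing them along spanning trees of switches in $\mc H$ and in $\mc L$ gives (ii)--(iv).

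\underline{Step 2: admissible weights.} On valves and lines, use the weights from (i). On a switch, let $w_i=1/\zeta$ if $\hat v_i=0$, and otherwise let $w_i$ be the point of $[\zeta,1/\zeta]$ nearest to $g_i/\hat v_i$. Consider the terms $r_i(g_i-w_i\hat v_i)^2$. They vanish on valves, lines and ties. On a switch, the term is zero, or at most $\zeta g_i^2$ (if $w_i=1/\zeta$), or at most $\zeta\hat v_i^2$ (if $w_i=\zeta$). On the sensor it is at most $\zeta$. By Lemma~\ref{lem:basic}(a), the true state $(f,v)$ satisfies
\[
\|g-f\|_r^2+\|v-\hat v\|_w^2\le9m\zeta=\delta^3/m^2 .
\]
Hence $|f_i|\le\delta/m$ on ties. On valves, $r_i\ge\delta$ gives $|f_i|\le1+\delta$. By (iv), there is a path from $s$ to $t$ whose weights are all at least $1$, and $|v_i-\hat v_i|\le\delta/m$ on each of its links. So $|\phi_s-\phi_t|\le1+\delta$, and the sensor carries at most $(1+\delta)\zeta$. Lines and switches carry at most $2$ by Lemma~\ref{lem:basic}(c). Thus $|f|\le(1+\delta)c$.

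Finally, $p=\frac32(e_s-e_t)$ has $y_s=-y_t=\frac12$ and falls under Case 1. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard} and a Tight Example}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $p^\sharp=(\frac32+3\delta)(e_s-e_t)$. If the family is not splittable, Lemma~\ref{lem:no} gives $\nu^*(0)\le3+4\delta$ and $p^\sharp\notin\Pcen$. If it is splittable, then $\nu^*(0)\ge4-6\delta$.

For (a) and (b), fix a rational $\delta$ so small that $(\frac34+\epsilon)(4-6\delta)>3+6\delta=\|p^\sharp\|_1$. An algorithm for (a) returns a number above $3+6\delta$ if and only if the family is splittable. An algorithm for (b) returns feasible weights for $p^\sharp$ if and only if the family is splittable, and its output can be checked by solving a linear system.

For (c) and (d), take $\delta=2^{-m}/20$, which has polynomial encoding length, and take $p_0$ and $w_0$ from Lemma~\ref{lem:yes}. Note that $3-3\delta\le\|p_0\|_1\le3$. If the family is splittable, then $\nu^*(p_0)\ge\nu^*(0)-\|p_0\|_1\ge\frac12$, so $2^{-m}\nu^*(p_0)\ge10\delta$. If it is not, Lemma~\ref{lem:no} gives $\nu^*(p_0)\le7\delta$. Since $\|p^\sharp-p_0\|_1\le9\delta$, either task again decides splittability.
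\end{proof}

\begin{example}
The constant $3/4$ is tight for $u^3$ without any complexity assumption, already on four nodes. Take the empty family, $k=0$. Lemma~\ref{lem:yes} gives $\nu^*(0)\ge4-6\delta$. With $\xi=\zeta/(4+2\zeta)$, consider
\[
\phi_s=1,\qquad\phi_{h_0}=\tfrac12+\xi,\qquad\phi_{l_0}=\tfrac12-\xi,\qquad\phi_t=0 .
\]
Under \eqref{eq:psi}, the valves carry $1$, the lines carry $\frac12+\xi$, the switch carries $2\xi/\zeta=\frac12-\xi$, and the sensor carries $\zeta$. So \eqref{eq:kkt} holds for the sensor with $p_0=0$ and $\alpha=\frac32+\xi+\zeta$. Hence $R(u^3,0)\le3+3\zeta$, and $R(u^3,0)/\nu^*(0)\to3/4$ as $\delta\to0$.
\end{example}

\section{Attaining the Min-Cut Bound}\label{sec:cut}
If Ohm's law is dropped, the set of vectors that can be served is $\Pfl=\{Ag:|g|\le c\}\supseteq\Pcen$. By the max-flow min-cut theorem, a balanced $p$ lies in $\Pfl$ if and only if $p(U)\le c(\partial U)$ for all $U$, where $c(\partial U)$ is the total capacity of the links with exactly one end in $U$. Hence, for $p_0\in\Pfl$,
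\[
\rad(\Pfl,p_0)=2C_{\min}(p_0),\qquad C_{\min}(p_0):=\min_{\emptyset\ne U\subsetneq\mc V}\big(c(\partial U)-p_0(U)\big).
\]
This is the upper bound on the margin found in \cite{BS}, where centralized control is shown to attain it on trees and when $w^l=0$.

\subsection{The Exact Range Requirement}
\begin{theorem}\label{thm:cycle}
For every network, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Ploc=\Pfl$;
\item $\Pcen=\Pfl$;
\item $c_i/w_i^l\ge\sum_{j\in\mc C\setminus\{i\}}c_j/w_j^u$ for every undirected simple cycle $\mc C$ and every $i\in\mc C$.
\end{enumerate}
If they hold, then $R(u^3,p_0)=\nu^*(p_0)=2C_{\min}(p_0)$ for every $p_0\in\Pfl$.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii) and the last assertion.

Assume (ii), and fix $\mc C$ and $i$. Number the nodes $1,2,\dots$ so that the path $\mc C\setminus\{i\}$ visits the first $|\mc C|$ of them in order. Orient every link from its lower to its higher end, and let $p=Ac\in\Pfl$. Each set $U=\{1,\dots,z\}$ has $p(U)=c(\partial U)$, and each link leaves one of these sets. So $c$ is the only feasible flow for $p$. By (ii), it is the DC flow for some admissible $w$. Adding angle differences along the path gives $c_i/w_i=\sum_{j\in\mc C\setminus\{i\}}c_j/w_j$, which implies (iii).

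Assume (iii). Let $p=Ag$ with $|g|\le c$, and suppose that an equilibrium $(f,v)$ for $p$ has $|f_i|>c_i$. The circulation $g-f$ is nonzero on $i$. By flow decomposition, there is a simple cycle $\mc C\ni i$ with signed indicator vector $z$ such that $Az=0$ and $z_j(g_j-f_j)>0$ on $\mc C$. If $j\in\mc C$ and $|f_j|\ge c_j$, then $z_jv_j=-|v_j|$. If $|f_j|<c_j$, then $w_j=w_j^u$ and $|v_j|<c_j/w_j^u$. Since $z^Tv=0$, we obtain $|v_i|\le\sum_{j\in\mc C\setminus\{i\}}c_j/w_j^u\le\theta_i$. This contradicts $|f_i|>c_i$ and proves (i).
\end{proof}

For identical links, (iii) says that $\kappa$ is at least the length of the longest cycle minus one.

\subsection{The Controller That Only Decreases Weights}\label{sec:u1}
The controller $u^1$ of \cite{BS} is \eqref{eq:u3} without its second case. It was proven maximally robust there on parallel networks with suitable initial weights, and was observed to reach the min-cut bound in one meshed example. In this subsection we allow $w^l\ge0$. A trajectory of $u^1$ is a nonincreasing Lipschitz map into $[w^l,w^u]$ with $w(0)>0$ such that, almost everywhere while $w>0$, we have $\dot w_i=0$ if $|f_i|<c_i$, and $\dot w_i\le-\lambda_i$ if $|f_i|>c_i$ and $w_i>w_i^l$. The next proof is a continuous-time form of the energy argument in \cite{EV}.

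\begin{proposition}\label{prop:u1}
Let $p=Ag$ with $|g|<c$, and let $B=\|g-f(0)\|_{r(0)}^2$. Along every trajectory of $u^1$,
\begin{equation}\label{eq:u1}
\sum_i(c_i^2-g_i^2)\big(r_i(t)-r_i(0)\big)\le B .
\end{equation}
If $w_i^l\big(r_i(0)+B/(c_i^2-g_i^2)\big)<1$ for all $i$, then $u^1$ serves $p$. In particular, if $w^l=0$, then $R(u^1,p_0)=2C_{\min}(p_0)$ for every network, every $p_0\in\Pfl$ and all positive initial weights.
\end{proposition}
\begin{proof}
We have $\dot r_i\ge0$, with equality unless $|f_i|\ge c_i$. By Lemma~\ref{lem:basic}, as long as $w>0$,
\[
\frac{d}{dt}\|g-f\|_r^2=\sum_i(g_i^2-f_i^2)\dot r_i\le-\sum_i(c_i^2-g_i^2)\dot r_i .
\]
Integration gives \eqref{eq:u1}. So $w(t)$ decreases to a positive limit, which exceeds $w^l$ in every entry under the stated condition. A link that is overloaded in the limit would eventually lose weight at rate at least $\lambda_i$ forever, which is impossible. Finally, every relative interior point of $\Pfl$ has the form $Ag$ with $|g|<c$, and no point outside the closed set $\Pfl$ can be served.
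\end{proof}

\section{Nonlinear Flow Laws}\label{sec:nonlinear}
Replace Ohm's law in \eqref{eq:dc} by $f_i=w_i\,q(v_i)$, where $q:\real\to\real$ is odd, continuous, strictly increasing, unbounded, and concave on $[0,\infty)$. The usual law for gas pipes, $q(y)=\sign(y)\sqrt{|y|}$, is an example. Replace $|y|$ by $q(|y|)$ in \eqref{eq:psi}, let $\theta_i=q^{-1}(c_i/w_i^l)$, and keep the other definitions.

\begin{theorem}\label{thm:nonlinear}
For every such law and every network, the flow along each trajectory of $u^3$ converges to a limit $f^\infty(p)$ that depends only on $p$. Moreover, \eqref{eq:margin} holds for $p_0\in\Ploc$, and $R(u^3,0)\ge\frac34\nu^*(0)$.
\end{theorem}
\begin{proof}
As before, the equilibria correspond to the solutions of $A\psi(A^T\phi)=p$, which exist by coercivity. Any two satisfy $\sum_j(f_j-f_j')(v_j-v_j')=0$, so $f=f'$ by monotonicity.

Let $K(y)=\int_0^yq$, and define
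\[
V(w)=\min_\phi\Big(\sum_jw_jK(a_j^T\phi)-p^T\phi\Big)-\sum_j\int_{w_j^l}^{w_j}K\big(q^{-1}(c_j/z)\big)\,dz .
\]
The minimizer solves the flow equations, is unique modulo constants, and depends continuously on $w$. Hence $V$ is continuously differentiable, and $\partial V/\partial w_j=K(v_j)-K(q^{-1}(c_j/w_j))$ has the sign of $|f_j|-c_j$. The function $\omega(w)=\max_{w'\in[w^l,w^u]}\nabla V(w)^T(w-w')$ is continuous and nonnegative, and it vanishes exactly at equilibria. It satisfies $\omega\le\sum_{j\text{ active}}w_j^u|\partial V/\partial w_j|$. As in Proposition~\ref{prop:conv}, it follows that $\dot V\le-(\min_j\lambda_j/w_j^u)\,\omega$ almost everywhere. Thus $\omega(w(t))$ is integrable and uniformly continuous, so it tends to zero. Every limit point of $w(t)$ is therefore an equilibrium, and the flow converges.

The proofs of Lemma~\ref{lem:compare} and of \eqref{eq:margin} use only monotonicity of the $\psi_j$ and the meaning of $\theta_j$, so they apply unchanged.

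For the last claim, let $\ell_j(X)=q^{-1}(X/w_j^u)$, which is odd and convex on $[0,\infty)$. Then $\ell_j(X)(Y-X)\le\frac14\ell_j(Y)Y$ for all $X,Y$. Indeed, the left side is positive only if $X=\tau Y$ with $0<\tau<1$, and then it is at most $\tau(1-\tau)\ell_j(Y)Y$. Let $(f,v,\alpha)$ come from \eqref{eq:kkt} with $p_0=0$. For $0<2\beta<\nu^*(0)$, let $(g,v')$ be a feasible state for $\beta b$. Links with $|f_j|\ge c_j$ have $v_j(g_j-f_j)\le0$, and the other links have $v_j=\ell_j(f_j)$. Hence
\[
(\beta-\alpha)\theta_i=\sum_jv_j(g_j-f_j)\le\tfrac14\sum_j\ell_j(g_j)g_j\le\tfrac14\sum_jv_j'g_j=\tfrac14\beta\sigma v_i'\le\tfrac14\beta\theta_i .
\]
So $\alpha\ge\frac34\beta$, and \eqref{eq:margin} completes the proof.
\end{proof}

\begin{remark}
Lossless AC flow with fixed voltage magnitudes has $f_i=w_i\sin v_i$. Suppose that $c<w^l$. Choose $\bar v<\pi/2$ with $\sin\bar v>\max_ic_i/w_i^l$, and let $q$ equal $\sin$ on $[-\bar v,\bar v]$, continued by its tangent lines. The feasible states of this model are exactly the feasible AC states with all $|v_i|<\pi/2$. With $\nu^*(0)$ defined through these states, $u^3$ therefore has a feasible AC equilibrium whenever $\|p\|_1\le\frac34\nu^*(0)$. The convergence statement covers the quasi-static AC trajectories that keep $|v_i|\le\bar v$. We make no claim about loss of synchronism.
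\end{remark}

\section{Conclusion and Future Work}\label{sec:concl}
On every network, a policy in which each link compares only its own flow with its own capacity secures at least three quarters of the total transfer that centralized control can guarantee. No efficient controller has a better worst-case ratio unless $\mathrm P=\mathrm{NP}$. At loaded operating points, the margin of the policy remains exactly computable, and it equals the min-cut bound when the ranges satisfy an explicit cycle condition.

Some questions remain open. The constant $\frac14(3+\kappa^{-1/2})$ is sharp at $\kappa=1$ and as $\kappa\to\infty$, but we have not determined the best constant in between, and our hardness proof uses wide ranges. We have assumed symmetric capacities and, as in \cite{BS}, have required feasibility only asymptotically. Limits on transient overloads, swing dynamics and reactive power are natural next steps.

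\begin{thebibliography}{99}
\bibitem{DJ} D. Divan and H. Johal, ``Distributed FACTS---A new concept for realizing grid power flow control,'' \emph{IEEE Trans. Power Electron.}, vol. 22, 2007.
\bibitem{BS} Q. Ba and K. Savla, ``Robustness of DC power networks under weight control,'' arXiv:1609.02179, 2016.
\bibitem{SSD} K. Savla, J. S. Shamma, and M. A. Dahleh, ``Network effects on robustness of dynamic systems,'' arXiv:1909.06506, 2019.
\bibitem{CSADF} G. Como, K. Savla, D. Acemoglu, M. A. Dahleh, and E. Frazzoli, ``Robust distributed routing in dynamical networks, Parts I and II,'' \emph{IEEE Trans. Autom. Control}, vol. 58, 2013.
\bibitem{FBC} V. Frolov, S. Backhaus, and M. Chertkov, ``Reinforcing power grid transmission with FACTS devices,'' arXiv:1307.1940, 2013.
\bibitem{SH} M. Sahraei-Ardakani and K. W. Hedman, ``A fast LP approach for enhanced utilization of variable impedance based FACTS devices,'' \emph{IEEE Trans. Power Syst.}, vol. 31, 2016.
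\bibitem{PPG} J. Park, H. Park, and R. K. Gupta, ``Iterative McCormick relaxation for joint impedance control and network topology optimization,'' arXiv:2602.18059, 2026.
\bibitem{HCVS} E. Haag, Y. Chen, G. Venkataramanan, and M. K. Singh, ``Assessing power flow controllability via variable line reactance,'' arXiv:2511.15685, 2025.
\bibitem{LGV} K. Lehmann, A. Grastien, and P. Van Hentenryck, ``The complexity of switching and FACTS maximum-potential-flow problems,'' arXiv:1507.04820, 2015.
\bibitem{CKMST} P. Christiano, J. A. Kelner, A. Madry, D. A. Spielman, and S.-H. Teng, ``Electrical flows, Laplacian systems, and faster approximation of maximum flow in undirected graphs,'' in \emph{Proc. STOC}, 2011.
\bibitem{EV} A. Ene and A. Vladu, ``Improved convergence for $\ell_\infty$ and $\ell_1$ regression via iteratively reweighted least squares,'' arXiv:1902.06391, 2019.
\bibitem{Duffin} R. J. Duffin, ``Nonlinear networks. IIa,'' \emph{Bull. Amer. Math. Soc.}, vol. 53, 1947.
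\bibitem{Minty} G. J. Minty, ``Monotone networks,'' \emph{Proc. Roy. Soc. London Ser. A}, vol. 257, 1960.
\bibitem{RT} T. Roughgarden and \'E. Tardos, ``How bad is selfish routing?'' \emph{J. ACM}, vol. 49, 2002.
\bibitem{CSS} J. R. Correa, A. S. Schulz, and N. E. Stier-Moses, ``A geometric approach to the price of anarchy in nonatomic congestion games,'' \emph{Games Econ. Behav.}, vol. 64, 2008.
\bibitem{CH} J. E. Cohen and P. Horowitz, ``Paradoxical behaviour of mechanical and electrical networks,'' \emph{Nature}, vol. 352, 1991.
\bibitem{Rough} T. Roughgarden, ``On the severity of Braess's paradox: Designing networks for selfish users is hard,'' \emph{J. Comput. Syst. Sci.}, vol. 72, 2006.
\bibitem{PS} W. Prager and J. L. Synge, ``Approximations in elasticity based on the concept of function space,'' \emph{Quart. Appl. Math.}, vol. 5, 1947.
\bibitem{KTK} M. K. Kozlov, S. P. Tarasov, and L. G. Khachiyan, ``The polynomial solvability of convex quadratic programming,'' \emph{USSR Comput. Math. Math. Phys.}, vol. 20, 1980.
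\bibitem{GJ} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.
\end{thebibliography}

\appendix
\subsection{Proof of Lemma~\ref{lem:basic}}
For (a), write $g_i-w_i\hat v_i=(g_i-f_i)+w_i(v_i-\hat v_i)$ and expand. The cross term is $2(g-f)^T(v-\hat v)$, which vanishes by \eqref{eq:tellegen}. Taking $\hat v=0$ gives the second formula.

By (a), $E(r)=\min\{\|g\|_r^2:Ag=p\}$ is a minimum of linear functions of $r$. It is therefore concave, with supergradient $(f_i^2)_i$. It is smooth because $f$ is a rational function of $w$ without poles on $w>0$. This gives (b).

For (c), orient each link with nonzero flow along its flow. Then $\phi$ strictly decreases along every such link, so there is no directed cycle. The flow decomposition of $f$ thus consists only of paths from supply nodes to demand nodes. \hfill$\square$

\subsection{Problem \eqref{eq:prog} as a Quadratic Program}
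By \eqref{eq:psi}, $\Psi_j(y)$ is the minimum of
\[
\tfrac12w_j^uy_1^2+c_j(y_2+y_3)+\tfrac12w_j^ly_3^2
\]
subject to $|y|\le y_1+y_2+y_3$, $0\le y_1\le c_j/w_j^u$, $0\le y_2\le\theta_j-c_j/w_j^u$ and $y_3\ge0$. Indeed, the marginal costs of the three variables are respectively at most, equal to, and at least $c_j$, so it is optimal to fill them in order. Substituting this expression for each link turns \eqref{eq:prog} into a convex quadratic program with $O(m)$ variables and constraints.

\end{document}
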